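\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Fuzz}{\ensuremath{\mathsf{Fuzz}}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\id}{\mathit{id}}
\newcommand{\defeq}{\triangleq}
\newcommand{\op}{\mathbf{op}}
\newcommand{\qop}{\mathit{op}_{\V}}
\newcommand{\val}[1]{\mathbf{val}\ #1}
\newcommand{\seq}[2]{\mathbf{let}\ x=#1\ \mathbf{in}\ #2}
\newcommand{\caseof}[2]{\mathbf{case}\ #1\ \mathbf{of}\ #2}

\title{Quantitative Behavioural Reasoning on Closed Values:\\
A Short Proof that Applicative Distances are Compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

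\begin{document}
\maketitle

\begin{abstract}
Gavazzo defined quantale-valued applicative similarity and bisimilarity for a
call-by-value $\lambda$-calculus with sensitivity types and algebraic effects.
His main results state that they are a compatible generalised metric and a
compatible pseudometric. We derive both from one lemma about relations between
closed values. The proof needs no Howe extension on open terms, no
substitutivity lemma, and no transitive closure trick. It also removes the
homomorphism and continuity hypotheses from the result on bisimilarity. The
original statements lack a side condition on case analysis over sums. We
identify this condition and prove it necessary as well as sufficient.
\end{abstract}

\section{Introduction}

A behavioural distance measures how differently two programs behave. It supports
modular reasoning when it is \emph{compatible}, that is, when the distance
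between compound programs is bounded in terms of the distances between their
parts. A higher-order program can copy its input, so this bound has to be scaled
by the program's \emph{sensitivity}.

Gavazzo \cite{G} developed a general theory of such distances for $\V$-\Fuzz, an
effectful generalisation of Reed and Pierce's \Fuzz\ \cite{RP}. Distances take
values in a quantale $\V$, effects are given by a monad, and a relator $\Gamma$
lifts distances along the monad. These data determine quantitative versions
$\delta$ and $\gamma$ of Abramsky's applicative similarity and bisimilarity
\cite{Ab}. The main theorem \cite[Section~6]{G} states that $\delta$ is a
compatible generalised metric. Under further hypotheses, $\gamma$ is a
compatible pseudometric \cite[Section~7]{G}.

Both are proved by Howe's method \cite{Howe}. One shows that the distance is
reflexive and transitive, enlarges it by a system of rules on pairs of open
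terms, proves by induction on derivations that the result is substitutive, and
then proves that it is a simulation. For $\gamma$, further inductions show that
its transitive closure is compatible and symmetric. We shorten the argument by
three changes.

\begin{enumerate}[leftmargin=*]
\item We first prove \emph{metric preservation}: every open term is Lipschitz in
its free variables. In \cite{G} this is a corollary of compatibility, but the
converse implication takes only a few lines. Metric preservation is the easier
goal, since it compares two closed instances of a \emph{single} term.

\item Our auxiliary relation therefore lives on closed values. It is the least
relation that makes every open value Lipschitz and absorbs a given simulation.
Reducing a $\beta$-redex just extends the two closing substitutions, so there is
no substitutivity lemma to prove. An induction on evaluation depth, with one
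appeal to minimality in its inductive step, shows that this relation is a
simulation.

\item We treat $\delta$ and $\gamma$ together. A short order-theoretic argument
shows that the least transitive Lipschitz relation above a simulation is again a
simulation. This closure preserves symmetry by its definition. It involves no
joins of chains of composites, and hence no continuity hypotheses. Reflexivity
and transitivity of $\delta$ and $\gamma$ come out as consequences.
\end{enumerate}

The absorption law is Howe's, and the induction on finite approximations of the
left-hand program follows \cite{DGL,G}. Section~\ref{sec:related} discusses these
and other debts. We use the definitions of \cite{G} and none of its results.

\paragraph{A necessary side condition}
As printed, the theorems of \cite{G} are false. The typing rule for sums lets a
program branch on an input in which it has sensitivity $0$. Such a program
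separates two arguments at distance zero. Azevedo de Amorim et al.\ \cite{AGHKC}
pointed out the same oversight in the original \Fuzz. We therefore make the set
$\Pi_+$ of sensitivities at which a program may branch a parameter of the
calculus, and prove that $\delta$ and $\gamma$ are compatible \emph{if and only
if} each member of $\Pi_+$ is safe (Definition~\ref{def:safe}). For the
partiality, Hausdorff and Wasserstein relators, a sensitivity is safe exactly
when it fixes the maximal distance. Our proof thus covers every instance of the
printed statements that is true, and every sound way of restricting $\Pi_+$.

\paragraph{Structure of the work}
Sections~\ref{sec:prelim}--\ref{sec:behavioural} fix the definitions. The proof
occupies Sections~\ref{sec:lipschitz} and~\ref{sec:main}.
Section~\ref{sec:further} shows that the side condition is necessary.

\section{Preliminaries}\label{sec:prelim}

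\subsection{Monads and Algebraic Effects}

Fix a signature $\Sigma$ of finitary operation symbols and a monad $T$ on sets,
with unit $\eta$ and Kleisli extension $(-)^*$. We assume that $T$ is
$\Sigma$-continuous, of which we use the following. Each $TX$ is an
$\omega$-complete partial order with least element $\bot_X$. Each $m$-ary
$\op\in\Sigma$ has a continuous interpretation $\mathit{op}_X:(TX)^m\to TX$.
Finally, $f^*(t)$ is continuous in $t$ and in $f$, with functions ordered
pointwise.

\subsection{Relations, Metrics, and Quantales}

Fix a non-trivial commutative integral quantale $(\V,\le,\otimes,k)$. This is a
complete lattice with a commutative monoid structure, such that $\otimes$
distributes over all joins and the unit $k\ne\bot$ is the top element. In
particular $a\otimes b\le a$ and $a\otimes\bot=\bot$. The leading example is
$([0,\infty],\ge,+,0)$, where $\bot$ is the distance $\infty$. Each
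$\op\in\Sigma$ comes with a monotone map $\qop:\V^m\to\V$ such that
\[
\qop(k,\dots,k)=k,\qquad
\qop(\vec a)\otimes\qop(\vec b)\le\qop(a_1\otimes b_1,\dots,a_m\otimes b_m).
\]

A \emph{$\V$-relation} from $X$ to $Y$ is a map $\alpha:X\times Y\to\V$. Such
relations are ordered pointwise. The identity $\id$ is $k$ on the diagonal and
$\bot$ elsewhere. Composition and duality are given by
\[
(\beta\cdot\alpha)(x,z)\defeq\bigvee\nolimits_y\alpha(x,y)\otimes\beta(y,z),
\qquad \alpha^\circ(y,x)\defeq\alpha(x,y).
\]
A \emph{generalised metric} is a $\V$-relation that is reflexive
($\id\le\alpha$) and transitive ($\alpha\cdot\alpha\le\alpha$). It is a
\emph{pseudometric} if it is also symmetric ($\alpha\le\alpha^\circ$).

A \emph{sensitivity}, or change of base endofunctor, is a monotone map
$s:\V\to\V$ with $s(k)=k$ and $s(a)\otimes s(b)\le s(a\otimes b)$. Examples are
the identity, written $1$, and the constant map $k$, written $0$. Fix a set
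$\Pi$ of sensitivities that contains $0$ and $1$ and is closed under composition
$s\cdot r$ and under pointwise $\otimes$, $\wedge$ and $\qop$.\footnote{In
\cite{G}, $\Pi$ also contains a map $\infty$ with value $\bot$. To be a
sensitivity it must be read with $\infty(k)=k$. It plays no special role here.}
The letters $s,r$ range over $\Pi$.

\section{The $\V$-\Fuzz\ Language}\label{sec:language}

\paragraph{Syntax}
Types are given by
$\sigma::=t\mid\sigma\multimap\sigma\mid\sum_{i\in I}\sigma_i\mid\mu t.\sigma
\mid{!_r}\sigma$, with $I$ finite. We call a closed type other than a function
type a \emph{data type}. To write the rules for data types only once, we assign
to each such type $D$ its constructors $c$, their argument types $D_c$, and a
scale $r_D$:
\[
\begin{array}{c|ccc}
D & c & D_c & r_D\\\hline
\sum_{i\in I}\sigma_i & \langle i,-\rangle\ (i\in I) & \sigma_i & 1\\
\mu t.\sigma & \mathbf{fold} & \sigma[\mu t.\sigma/t] & 1\\
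{!_r}\sigma & {!} & \sigma & r
\end{array}
\]
Values and terms, together called \emph{phrases} and denoted by $p,q$, are
\begin{align*}
u,v,w&::=x\mid\lambda x.e\mid c\,v,\\
e,f&::=\val v\mid vw\mid\caseof{v}{\{c\,x\to e_c\}_c}\mid\seq{e}{f}
\mid\op(e_1,\dots,e_m).
\end{align*}
Type annotations are left implicit, and we abbreviate a family of branches to
$\{e_c\}$.

An environment $\Theta$ or $\Delta$ consists of finitely many declarations
$x:_s\sigma$, with distinct variables and closed types. The operations
$s\cdot\Theta$, $\Theta\otimes\Delta$ and $\qop(\Theta_1,\dots,\Theta_m)$ act on
sensitivities variable by variable, a missing variable having sensitivity $0$.
The typing rules are in Figure~\ref{fig:typing}. We display weakening, which
\cite{G} uses tacitly. The rule for $\mathbf{case}$ depends on a fixed subset
$\Pi_+\subseteq\Pi$; the rule printed in \cite{G} has $\Pi_+=\Pi$.

\begin{figure}[ht]
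\hrule
\begin{gather*}
\frac{s\le1}{\Theta,x:_s\sigma\vdash x:\sigma}\qquad
\frac{\Theta,x:_1\sigma\vdash e:\tau}
     {\Theta\vdash\lambda x.e:\sigma\multimap\tau}\qquad
\frac{\Theta\vdash v:D_c}{r_D\cdot\Theta\vdash c\,v:D}\qquad
\frac{\Theta\vdash p:\sigma}{\Theta\otimes\Delta\vdash p:\sigma}
\\[1ex]
\frac{\Theta\vdash v:\sigma}{\Theta\vdash\val v:\sigma}\qquad
\frac{\Theta\vdash v:\sigma\multimap\tau\quad\Delta\vdash w:\sigma}
     {\Theta\otimes\Delta\vdash vw:\tau}\qquad
\frac{\Theta_i\vdash e_i:\sigma\quad(1\le i\le m)}
     {\qop(\Theta_1,\dots,\Theta_m)\vdash\op(e_1,\dots,e_m):\sigma}
\\[1ex]
\frac{\Theta\vdash e:\sigma\quad\Delta,x:_s\sigma\vdash f:\tau}
     {(s\wedge1)\cdot\Theta\otimes\Delta\vdash\seq{e}{f}:\tau}\qquad
\frac{\Theta\vdash v:D\quad
      \Delta,x:_{s\cdot r_D}D_c\vdash e_c:\tau\quad(\text{all }c)}
     {s\cdot\Theta\otimes\Delta\vdash\caseof{v}{\{e_c\}}:\tau}
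\end{gather*}
\hrule
\caption{Typing rules. In the last rule, $s\in\Pi_+$ if $D$ has more than one
constructor.}
\label{fig:typing}
\end{figure}

All phrases below are well typed. Let $\Val_\sigma$ be the set of closed values
of type $\sigma$. These are abstractions at function types and have the form
$c\,u$ at data types. Substituting a closed value $u$ for $x$, written $p[u]$,
preserves typing: delete $x$ throughout the derivation, and replace each axiom
for $x$ by a weakened derivation of $u$. We write $\rho:\Theta$ when $\rho$
assigns to each variable of $\Theta$ a closed value of its type, and $p\rho$ for
the resulting instance of $p$.

\paragraph{Operational Semantics}
For a closed term $e$ of type $\sigma$, define $|e|_n\in T\Val_\sigma$ by
$|e|_0\defeq\bot_{\Val_\sigma}$ and
\begin{equation}\label{eq:eval}
\begin{aligned}
|\val v|_{n+1}&=\eta(v), &
|(\lambda x.e)u|_{n+1}&=|e[u]|_n,\\
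|\seq{e}{f}|_{n+1}&=(u\mapsto|f[u]|_n)^*(|e|_n),\quad &
|\caseof{d\,u}{\{e_c\}}|_{n+1}&=|e_d[u]|_n,\\
|\op(e_1,\dots,e_m)|_{n+1}&=\mathit{op}_{\Val_\sigma}(|e_1|_n,\dots,|e_m|_n).
\end{aligned}
\end{equation}
The right-hand sides are monotone in $|-|_n$, so the $|e|_n$ form a chain. Its
supremum is written $|e|$ or $|e|_\omega$. By continuity, the equations
\eqref{eq:eval} also hold for $n=\omega$, with the convention
$\omega+1=\omega$.

\section{$\V$-relators and $\V$-relation Lifting}\label{sec:relators}

Fix a monotone assignment $\Gamma$ of a $\V$-relation $\Gamma\alpha$ from $TX$
to $TY$ to each $\V$-relation $\alpha$ from $X$ to $Y$, such that
\begin{gather}
\id\le\Gamma\id,\qquad\Gamma\beta\cdot\Gamma\alpha\le\Gamma(\beta\cdot\alpha),
\tag{Rel}\label{rel}\\
\alpha(x,y)\le\Gamma\alpha(\eta x,\eta y),\tag{Unit}\label{unit}\\
\qop\bigl(\Gamma\alpha(t_1,t_1'),\dots,\Gamma\alpha(t_m,t_m')\bigr)\le
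\Gamma\alpha\bigl(\mathit{op}_X(t_1,\dots,t_m),
\mathit{op}_Y(t_1',\dots,t_m')\bigr),\tag{Op}\label{opax}\\
\Gamma\alpha(\bot_X,t')=k,\qquad
\bigwedge\nolimits_n\Gamma\alpha(t_n,t')\le
\Gamma\alpha\bigl(\textstyle\bigsqcup_n t_n,t'\bigr)
\quad\text{for chains }(t_n)_n.\tag{Ind}\label{ind}
\end{gather}
We also require, for $s\le1$, $a\in\V$, $g:X\to TX'$ and $h:Y\to TY'$, that
\begin{equation}
\forall x,y.\ a\otimes s(\alpha(x,y))\le\Gamma\beta(gx,hy)
\ \Longrightarrow\
\forall t,t'.\ a\otimes s(\Gamma\alpha(t,t'))\le\Gamma\beta(g^*t,h^*t').
\tag{Bind}\label{bind}
\end{equation}
These are among the standing hypotheses of \cite{G}, where $\Gamma$ is an
inductive, $\Sigma$-compatible, $L$-continuous $\V$-relator. In particular,
\eqref{bind} is the $L$-strong lax bind law for one-element parameter sets.

\begin{definition}\label{def:safe}
A sensitivity $s$ is \emph{safe} if $s(\bot)\le\Gamma\id(t,t')$ for all sets $X$
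and all $t,t'\in TX$.
\end{definition}

Any $s$ with $s(\bot)=\bot$ is safe, and so is any $s\le1$. For the partiality,
Hausdorff and Wasserstein relators of \cite{G} one has
$\Gamma\id(\eta x,\bot_X)=\bot$, so safety is equivalent to $s(\bot)=\bot$.

\section{Behavioural $\V$-relations}\label{sec:behavioural}

A \emph{value relation} $\alpha$ consists of a $\V$-relation on $\Val_\sigma$
for each closed type $\sigma$. We omit the type index. For closed terms and
$n\le\omega$ put
\[
\alpha_n(e,f)\defeq\Gamma\alpha(|e|_n,|f|).
\]
Only the left-hand term is approximated. Define the value relation $[\alpha]$ by
\[
[\alpha](v,w)\defeq\bigwedge\nolimits_u\alpha_\omega(vu,wu)
\]
at function types, and at a data type $D$ by
\[
[\alpha](c\,v,c\,w)\defeq r_D(\alpha(v,w)),\qquad
[\alpha](c\,v,d\,w)\defeq\bot\quad(c\ne d).
\]
We call $\alpha$ a \emph{simulation} if $\alpha\le[\alpha]$. Since $[-]$ is
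monotone, joins of simulations are simulations.

\begin{definition}
\emph{Applicative $\Gamma$-similarity} $\delta$ is the greatest simulation, and
\emph{applicative $\Gamma$-bisimilarity} $\gamma$ is the greatest symmetric
simulation. They extend to closed terms by
\[
\delta(e,f)\defeq\delta_\omega(e,f),\qquad
\gamma(e,f)\defeq\gamma_\omega(e,f)\wedge\gamma_\omega(f,e).
\]
\end{definition}

These are the distances of \cite{G}. There, $\delta$ is the greatest fixed point
of an operator on pairs of a term relation and a value relation. At a fixed
point the first component is determined by the second, and eliminating it leaves
the equation $\alpha=[\alpha]$. For $\gamma$ the relator is replaced by
$\alpha\mapsto\Gamma\alpha\wedge(\Gamma(\alpha^\circ))^\circ$, which leaves
$\alpha=[\alpha]\wedge[\alpha^\circ]^\circ$. By the Knaster--Tarski theorem, its
greatest solution is the greatest $\alpha$ such that $\alpha$ and $\alpha^\circ$
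are both simulations, that is, the greatest symmetric simulation (compare
\cite{SV}). For $\alpha\in\{\delta,\gamma\}$, the two fixed point equations say
that
\begin{equation}\label{eq:fix}
\alpha(v,w)=\bigwedge\nolimits_u\alpha(vu,wu)\ \text{ at function types},
\qquad\alpha=[\alpha]\ \text{ at data types}.
\end{equation}

For $\Theta\vdash p,q:\sigma$, the \emph{open extension} of
$\alpha\in\{\delta,\gamma\}$ is
$\alpha^{\mathrm o}(p,q)\defeq\bigwedge_{\rho:\Theta}\alpha(p\rho,q\rho)$.

\begin{definition}\label{def:compatible}
We call $\alpha$ \emph{compatible} if the following inequalities hold. In each,
the phrases on the left are typed as in the premises of the corresponding rule
of Figure~\ref{fig:typing}, and those on the right as in its conclusion.
\begin{align}
k&\le\alpha^{\mathrm o}(x,x)\tag{C1}\\
\alpha^{\mathrm o}(e,f)&\le\alpha^{\mathrm o}(\lambda x.e,\lambda x.f)\tag{C2}\\
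r_D(\alpha^{\mathrm o}(v,w))&\le\alpha^{\mathrm o}(c\,v,c\,w)\tag{C3}\\
\alpha^{\mathrm o}(v,v')\otimes\alpha^{\mathrm o}(w,w')
 &\le\alpha^{\mathrm o}(vw,v'w')\tag{C4}\\
\alpha^{\mathrm o}(v,w)&\le\alpha^{\mathrm o}(\val v,\val w)\tag{C5}\\
\qop\bigl((\alpha^{\mathrm o}(e_i,f_i))_i\bigr)
 &\le\alpha^{\mathrm o}(\op(\vec e),\op(\vec f))\tag{C6}\\
(s\wedge1)(\alpha^{\mathrm o}(e,e'))\otimes\alpha^{\mathrm o}(f,f')
 &\le\alpha^{\mathrm o}(\seq{e}{f},\ \seq{e'}{f'})\tag{C7}\\
s(\alpha^{\mathrm o}(v,w))\otimes
 \bigwedge\nolimits_{c\in J}\alpha^{\mathrm o}(e_c,f_c)
 &\le\alpha^{\mathrm o}(\caseof{v}{\{e_c\}},\ \caseof{w}{\{f_c\}})\tag{C8}
\end{align}
In (C8), $J=\{d\}$ if $v$ has the form $d\,v'$, and $J$ contains all
constructors of $D$ if $v$ is a variable.
\end{definition}

These are the compatibility clauses of \cite{G}, except that (C8) is stronger
for sums, where \cite{G} asks for it only when $v$ and $w$ are injections with
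the same tag.

\section{Lipschitz Relations}\label{sec:lipschitz}

\emph{In this section and the next, every $s\in\Pi_+$ is assumed to be safe.}

A value relation $\alpha$ induces a distance between substitutions
$\rho,\rho':\Theta$:
\[
\alpha_\Theta(\rho,\rho')\defeq
\bigotimes_{(x:_s\sigma)\in\Theta}s\bigl(\alpha(\rho x,\rho'x)\bigr).
\]
The defining inequalities of sensitivities and of $\qop$ give, pointwise,
\begin{equation}\label{eq:env}
\alpha_{\Theta\otimes\Delta}=\alpha_\Theta\otimes\alpha_\Delta,\qquad
\alpha_{s\cdot\Theta}\le s(\alpha_\Theta),\qquad
\alpha_{\qop(\Theta_1,\dots,\Theta_m)}\le
\qop(\alpha_{\Theta_1},\dots,\alpha_{\Theta_m}).
\end{equation}
In particular, weakening can only decrease $\alpha_\Theta$. When we bound
$\alpha_\Theta$ from above for a phrase $\Theta\vdash p:\sigma$, we may therefore
assume that its derivation does not end in weakening.

\begin{definition}
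A value relation $\beta$ is \emph{Lipschitz} if
$\beta_\Theta(\rho,\rho')\le\beta(v\rho,v\rho')$ for all values
$\Theta\vdash v:\sigma$ and all $\rho,\rho':\Theta$. It \emph{absorbs} $\alpha$
if $\alpha\cdot\beta\le\beta$, that is, if
$\beta(u,v)\otimes\alpha(v,w)\le\beta(u,w)$ for all $u,v,w$.
\end{definition}

Taking $\Theta$ empty shows that Lipschitz relations are reflexive. Being
Lipschitz, absorbing $\alpha$, and being transitive are each preserved by
arbitrary meets, so the least relations used below exist.

We first read the axioms for $\Gamma$ through the evaluation equations. The
result is used with finite $n$ in the Key Lemma, and with $n=\omega$ in
Theorem~\ref{thm:main}.

\begin{lemma}[One step]\label{lem:step}
Let $\alpha$ be a reflexive value relation with $\alpha\le[\alpha]$ at data
types, and let $n\le\omega$. The following hold whenever the compound terms are
closed.
\begin{enumerate}[label=(\alph*),leftmargin=*]
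\item $\alpha(v,w)\le\alpha_{n+1}(\val v,\val w)$.
\item $\qop\bigl((\alpha_n(e_i,f_i))_i\bigr)\le
\alpha_{n+1}(\op(\vec e),\op(\vec f))$.
\item If $a\otimes s(\alpha(u,u'))\le\alpha_n(f[u],f'[u'])$ for all $u,u'$, then
\[
a\otimes(s\wedge1)(\alpha_n(e,e'))\le\alpha_{n+1}(\seq{e}{f},\ \seq{e'}{f'}).
\]
\item Let $v,w\in\Val_D$, and let $s$ be allowed by the $\mathbf{case}$ rule for
$D$. If $a\otimes(s\cdot r_D)(\alpha(u,u'))\le\alpha_n(e_c[u],f_c[u'])$ whenever
$v=c\,u$ and $w=c\,u'$, then
\[
a\otimes s(\alpha(v,w))\le
\alpha_{n+1}(\caseof{v}{\{e_c\}},\ \caseof{w}{\{f_c\}}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:eval}, (a) is \eqref{unit} and (b) is \eqref{opax}. Part (c) is
\eqref{bind} for $s\wedge1$, whose premise holds because $s\wedge1\le s$.

For (d), suppose first that $v=c\,u$ and $w=c\,u'$. Then
$\alpha(v,w)\le r_D(\alpha(u,u'))$, and the right-hand side equals
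$\alpha_n(e_c[u],f_c[u'])$, so the hypothesis applies. If instead the
constructors differ, then $\alpha(v,w)=\bot$ and $s\in\Pi_+$. By safety,
$s(\bot)$ is below every value of $\Gamma\id\le\Gamma\alpha$.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\alpha$ be a simulation, and let $\beta$ be the least Lipschitz value
relation that absorbs $\alpha$. Then $\beta$ is a simulation, and for each
$n\le\omega$,
\begin{equation}
\beta_\Theta(\rho,\rho')\le\beta_n(e\rho,e\rho')\quad
\text{for all terms }\Theta\vdash e:\sigma\text{ and all }\rho,\rho':\Theta.
\tag{$P_n$}
\end{equation}
\end{lemma}

\begin{proof}
We prove $(P_n)$ for finite $n$ by induction, omitting the arguments
$(\rho,\rho')$ of $\beta_\Theta$. Condition \eqref{ind} gives $(P_0)$. Assume
$(P_n)$.

\smallskip\noindent\emph{Step 1: values.}
Define a value relation $\kappa$ as follows. At data types,
$\kappa\defeq[\beta]$. At function types, $\kappa(v,w)$ is the largest $a$ such
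that
\[
a\otimes\beta(u,u')\le\beta_{n+1}(vu,wu')\quad\text{for all }u,u'.
\]
It exists because $\otimes$ distributes over joins. We claim that
$\beta\le\kappa$. By minimality, it suffices to show that $\beta\wedge\kappa$ is
Lipschitz and absorbs $\alpha$. Since $\beta$ has both properties, only the
bounds by $\kappa$ need checking.

For the Lipschitz property, consider the three forms of an open value.
\begin{itemize}[leftmargin=*]
\item For a variable $x$, declared in $\Theta$ with sensitivity $s\le1$, we have
$(\beta\wedge\kappa)_\Theta\le s(\kappa(\rho x,\rho'x))\le\kappa(\rho x,\rho'x)$.
\item For $v=\lambda x.e$ with $\Theta,x:_1\sigma\vdash e:\tau$, apply $(P_n)$
to $e$, extending $\rho$ by $x\mapsto u$ and $\rho'$ by $x\mapsto u'$:
\[
\beta_\Theta\otimes\beta(u,u')\le\beta_n(e\rho[u],e\rho'[u'])
=\beta_{n+1}\bigl((v\rho)u,(v\rho')u'\bigr).
\]
Hence $\beta_\Theta\le\kappa(v\rho,v\rho')$.
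\item For $c\,v$ with $\Theta\vdash v:D_c$, by \eqref{eq:env} and since $\beta$
is Lipschitz,
\[
\beta_{r_D\cdot\Theta}\le r_D(\beta_\Theta)\le r_D(\beta(v\rho,v\rho'))
=\kappa(c\,v\rho,c\,v\rho').
\]
\end{itemize}

For absorption we show $\kappa(v,v')\otimes\alpha(v',w)\le\kappa(v,w)$, using
$\alpha\le[\alpha]$. At a function type, \eqref{rel} gives
$\Gamma\alpha\cdot\Gamma\beta\le\Gamma(\alpha\cdot\beta)\le\Gamma\beta$, so for
all $u,u'$,
\[
\kappa(v,v')\otimes\alpha(v',w)\otimes\beta(u,u')
\le\beta_{n+1}(vu,v'u')\otimes\alpha_\omega(v'u',wu')
\le\beta_{n+1}(vu,wu').
\]
At a data type, $\kappa(v,v')\otimes\alpha(v',w)=\bot$ unless
$(v,v',w)=(c\,u,c\,u',c\,u'')$ for a single constructor $c$. In that case it is
at most
\[
r_D(\beta(u,u'))\otimes r_D(\alpha(u',u''))
\le r_D\bigl(\beta(u,u')\otimes\alpha(u',u'')\bigr)
\le r_D(\beta(u,u''))=\kappa(v,w).
\]
This proves $\beta\le\kappa$. In particular $\beta\le[\beta]$ at data types, so
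Lemma~\ref{lem:step} applies to $\beta$.

\smallskip\noindent\emph{Step 2: terms.}
We prove $(P_{n+1})$ by cases on the last typing rule, in the notation of
Figure~\ref{fig:typing}. In each case we start from the upper bound that
\eqref{eq:env} gives for the left-hand side.
\begin{itemize}[leftmargin=*]
\item For $vw$, since $\beta$ is Lipschitz and $\beta\le\kappa$,
\[
\beta_\Theta\otimes\beta_\Delta
\le\kappa(v\rho,v\rho')\otimes\beta(w\rho,w\rho')
\le\beta_{n+1}((vw)\rho,(vw)\rho').
\]
\item For $\val v$, use $\beta_\Theta\le\beta(v\rho,v\rho')$ and
Lemma~\ref{lem:step}(a).
\item For $\op(\vec e)$, use $\beta_{\Theta_i}\le\beta_n(e_i\rho,e_i\rho')$,
which is $(P_n)$, and Lemma~\ref{lem:step}(b).
\item For $\seq{e}{f}$, by $(P_n)$ for $e$ the left-hand side is at most
$\beta_\Delta\otimes(s\wedge1)(\beta_n(e\rho,e\rho'))$. Apply
Lemma~\ref{lem:step}(c) with $a=\beta_\Delta$. Its premise is $(P_n)$ for $f$.
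\item For $\caseof{v}{\{e_c\}}$, since $\beta$ is Lipschitz the left-hand side
is at most $\beta_\Delta\otimes s(\beta(v\rho,v\rho'))$. Apply
Lemma~\ref{lem:step}(d) with $a=\beta_\Delta$. Its premise is $(P_n)$ for $e_c$.
\end{itemize}

This completes the induction, and $(P_\omega)$ follows by \eqref{ind}. For a
closed value $u$, applying $(P_\omega)$ to
$x:_1\sigma\multimap\tau\vdash xu:\tau$ gives
$\beta(v,w)\le\beta_\omega(vu,wu)$. So $\beta\le[\beta]$ also holds at function
types.
\end{proof}

The Key Lemma asks nothing of $\alpha$ beyond being a simulation. We use this
freedom to choose $\alpha$ so large that $\beta$ cannot exceed it.

\begin{proposition}\label{prop:closure}
Let $\alpha$ be a simulation, and let $\overline\alpha$ be the least transitive
Lipschitz value relation above $\alpha$. Then $\overline\alpha$ is a simulation,
and $(P_\omega)$ holds with $\overline\alpha$ in place of $\beta$.
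\end{proposition}

\begin{proof}
Let $\alpha'$ be the join of all simulations below $\overline\alpha$. It is a
simulation, and $\alpha\le\alpha'\le\overline\alpha$. Let $\beta$ be the least
Lipschitz relation that absorbs $\alpha'$.

Being transitive, $\overline\alpha$ absorbs $\alpha'$, so
$\beta\le\overline\alpha$. By the Key Lemma $\beta$ is a simulation, so
$\beta\le\alpha'$. Since $\beta$ is reflexive,
$\alpha'\le\alpha'\cdot\beta\le\beta$. Thus $\beta=\alpha'$, and so $\beta$
absorbs itself, which means that it is transitive. It is also Lipschitz and
above $\alpha$, whence $\overline\alpha\le\beta$. Therefore
$\overline\alpha=\beta$, and the Key Lemma gives both claims.
\end{proof}

\section{Applicative $\Gamma$-similarity and $\Gamma$-bisimilarity}
\label{sec:main}

\begin{corollary}[Metric Preservation]\label{cor:mp}
Let $\alpha\in\{\delta,\gamma\}$. Then $\alpha$ is transitive on values, and for
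all phrases $\Theta\vdash p:\sigma$ and all $\rho,\rho':\Theta$,
\[
\alpha_\Theta(\rho,\rho')\le\alpha(p\rho,p\rho').
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:closure}, $\overline\delta$ and $\overline\gamma$ are
simulations. Hence $\overline\delta=\delta$. The dual of $\overline\gamma$ is
transitive, Lipschitz and above $\gamma^\circ=\gamma$, so
$\overline\gamma\le\overline\gamma^{\,\circ}$ by minimality. Thus
$\overline\gamma$ is a symmetric simulation, and $\overline\gamma=\gamma$.

So $\alpha$ is transitive and Lipschitz, which settles the case of values. For
terms, use $(P_\omega)$. When $\alpha=\gamma$, use it for both $(\rho,\rho')$ and
$(\rho',\rho)$, noting that $\gamma_\Theta$ is symmetric.
\end{proof}

\begin{theorem}[Compatibility]\label{thm:main}
Suppose that every $s\in\Pi_+$ is safe. Then applicative $\Gamma$-similarity is
a compatible generalised metric, and applicative $\Gamma$-bisimilarity is a
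compatible pseudometric.
\end{theorem}

\begin{proof}
Let $\alpha\in\{\delta,\gamma\}$. Corollary~\ref{cor:mp} with $\Theta$ empty
gives reflexivity. Transitivity passes from values to $\alpha_\omega$ by
\eqref{rel}, and then to $\alpha$ on terms, since duals and meets preserve it.
The relation $\gamma$ is symmetric by definition. All three properties pass to
the meet $\alpha^{\mathrm o}$.

For terms $x:_s\sigma\vdash f,f':\tau$ and closed values $u,u'$,
Corollary~\ref{cor:mp} and transitivity give
\begin{equation}\label{eq:two}
s(\alpha(u,u'))\otimes\alpha^{\mathrm o}(f,f')
\le\alpha(f[u],f[u'])\otimes\alpha(f[u'],f'[u'])
\le\alpha(f[u],f'[u']).
\end{equation}

Clause (C1) is reflexivity. In each other clause the right-hand side is a meet
over closing substitutions $\rho$, and applying $\rho$ to the phrases on the
left can only increase the left-hand side. We may therefore assume that the
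compound phrases are closed. In (C8) we keep the original $J$, which contains
the constructor of $v\rho$.

Clauses (C2) and (C3) now follow from \eqref{eq:fix}, since
$|(\lambda x.e)u|=|e[u]|$. Clause (C4) is \eqref{eq:two} with $s=1$, $f=vx$ and
$f'=v'x$, since $\alpha^{\mathrm o}(vx,v'x)=\alpha(v,v')$ by \eqref{eq:fix}.

For (C5)--(C8), apply parts (a)--(d) of Lemma~\ref{lem:step} with $n=\omega$,
recalling that $\alpha\le\alpha_\omega$ on terms. In (c) take
$a=\alpha^{\mathrm o}(f,f')$, and in (d) take
$a=\bigwedge_{c\in J}\alpha^{\mathrm o}(e_c,f_c)$. In both cases the premise
follows from \eqref{eq:two}. This yields (C5)--(C8) with $\alpha_\omega$ on the
right, which finishes the proof for $\delta$. For $\gamma$, the left-hand sides
are unchanged when the two compound terms are exchanged. The same argument
bounds them by $\gamma_\omega$ in the other direction, and hence by $\gamma$.
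\end{proof}

\section{Further Developments}\label{sec:further}

\paragraph{Necessity of safety}
Now let $\Pi_+$ be arbitrary. The hypothesis of Theorem~\ref{thm:main} is forced
by the clause for application alone.

\begin{proposition}\label{prop:necessary}
If $\delta$ or $\gamma$ satisfies \textup{(C4)}, then every $s\in\Pi_+$ is safe.
\end{proposition}

\begin{proof}
Let $\alpha\in\{\delta,\gamma\}$ satisfy (C4), and let $s\in\Pi_+$. Take a
binary sum type $B$ with closed values $b_1,b_2$ whose tags are $1$ and $2$. The
closed value
\[
F\defeq\lambda z.\,\caseof{z}{\{{!}y\to
\caseof{y}{\{\langle i,x\rangle\to\val{b_i}\}_i}\}}
\]
has type ${!_s}B\multimap B$, using sensitivity $s$ in the inner
$\mathbf{case}$ and $1$ in the outer one. By \eqref{rel}, $\id$ is a symmetric
simulation, so $\alpha(F,F)=k$. Hence \eqref{eq:fix} and (C4) give
\[
s(\bot)=\alpha({!}b_1,{!}b_2)\le\alpha(F\,{!}b_1,F\,{!}b_2)
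\le\Gamma\alpha(\eta b_1,\eta b_2).
\]
Given $t_1,t_2\in TX$, define $h:\Val_B\to TX$ by
$h\langle i,u\rangle\defeq t_i$. For all $v,w$, either $\alpha(v,w)=\bot$ or
$hv=hw$, so $\alpha(v,w)\le\Gamma\id(hv,hw)$. Then \eqref{bind}, with $a=k$ and
sensitivity $1$, gives $\Gamma\alpha(\eta b_1,\eta b_2)\le\Gamma\id(t_1,t_2)$.
\end{proof}

In the calculus as printed in \cite{G} we have $0\in\Pi_+$ and $0(\bot)=k$. So
compatibility fails there already for the partiality relator.

\paragraph{Lax sensitivities}
To treat $\gamma$, \cite[Section~7]{G} assumes that sensitivities are monoid
homomorphisms, that they preserve binary meets, and that all but $\infty$
preserve joins. It also assumes that each $\qop$ is a quantale homomorphism.
Theorem~\ref{thm:main} needs none of this, and the gain covers natural examples.
Halving on $[0,1]$ with truncated addition is a sensitivity but not a monoid
homomorphism. Rounding up on $[0,\infty]$ is a sensitivity that does not
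preserve joins.

\section{Related Work}\label{sec:related}

The closest work is \cite{G}, which combines the metric form of Howe's method
\cite{CD} with its relator-based form \cite{DGL}. Our argument descends from that
method \cite{Howe,Pitts}. We keep its absorption law, and we use the relator
axioms as \cite{DGL,G} do. The difference is that Howe's extension relates pairs
of open terms and is compatible by construction, so that its behaviour under
substitution must be proved. Our relation is defined by its behaviour under
substitution, and compatibility is checked only at the end, when transitivity is
available.

The later treatments known to us retain Howe's construction. Dal Lago and
Gavazzo \cite{DG21} extend it to graded modal types, where substitutivity again
needs a separate proof; see also \cite{DG22}. Hirschowitz and Lafont \cite{HL}
give a categorical account of it. Urbat \cite{Urbat} develops the method and the
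transitive closure trick in fibrations, which covers behavioural pseudometrics.
His running examples avoid binders by using combinatory logics.

Closing a relation on closed terms under a common context, and testing functions
on related arguments, are ideas familiar from logical bisimulations \cite{SKS}.
Kavanagh and Madiot \cite{KM} use a variant of these to recover congruence of
applicative bisimilarity for the pure call-by-name calculus. Pitts \cite{PittsLR}
obtains that result from a logical relation between syntax and a denotational
model. Our $(P_n)$ has the shape of the fundamental lemma of a step-indexed
logical relation, such as the one used for metric preservation in \cite{RP},
although $\beta$ itself is not indexed. Levy \cite{Levy} avoids the transitive
closure trick for infinitary syntax, by defining two Howe extensions by mutual
coinduction. Proposition~\ref{prop:closure} avoids it by applying one asymmetric
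lemma to the greatest simulation below a symmetric relation.

\section{Conclusion}

Compatibility of both applicative distances reduces to one fact about closed
values: the least Lipschitz relation absorbing a simulation is a simulation.
Transitivity and metric preservation follow by order theory, and bisimilarity
needs no more hypotheses than similarity. The only added requirement is that
programs branch at safe sensitivities, and neither result holds without it.

\end{document}
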